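\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\AR}{\operatorname{ar}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
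\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hilbert coefficients of syzygies]{$T$-split extensions and irrational growth of Hilbert coefficients of syzygies over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a local complete intersection and let $M$ be a maximal Cohen-Macaulay $A$-module. Puthenpurakal asked whether the Hilbert coefficients $e_i(\Syz_j M)$ are quasi-polynomial in $j$, and whether the depth of the associated graded module $G(\Syz_j M)$ is eventually constant for $j$ of fixed parity. He proved the first statement for $i\leq 2$, and the second when $\dim A \leq 2$ and $G(A)$ is Cohen-Macaulay. We show that both fail immediately beyond these ranges, even over isolated singularities. In our first example $e_i(\Syz_j M)/j^i$ has an irrational limit for $3 \leq i \leq \dim A$. We also show that the Artin-Rees numbers of the syzygies can be unbounded in dimension two. The examples are carried to isolated singularities by a sub-functor of $\Ext^1_A(-,-)$ whose extensions split the associated graded modules of all syzygies simultaneously.
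\end{abstract}

\maketitle

\section{introduction}
Let $(A,\m)$ be a local complete intersection of dimension $d$ and let $M$ be a maximal Cohen-Macaulay (MCM) $A$-module, with minimal free resolution $F$ and syzygy modules $\Syz_j M$. By a theorem of Gulliksen \cite{Gu} the function $j \mapsto \operatorname{rank} F_j$ is \emph{quasi-polynomial of period two}: for large $j$ it is given by one polynomial on even integers and by another on odd integers. Multiplicity is additive on exact sequences, so the multiplicities of the syzygies behave in the same way.

Let $G(M) = \bigoplus_{n\geq 0}\m^nM/\m^{n+1}M$ be the associated graded module of $M$ and let $e_0(M),\ldots,e_d(M)$ be its Hilbert coefficients. The functor $G(-)$ is not exact, and it is much less clear how $G(\Syz_j M)$ varies with $j$. We consider three questions.
\begin{enumerate}
\item Fix $i\leq d$. Is $j \mapsto e_i(\Syz_j M)$ quasi-polynomial of period two?
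\item Are $\depth G(\Syz_{2j}M)$ and $\depth G(\Syz_{2j+1}M)$ constant for $j \gg 0$?
\item Let $\AR_j(M)$ be the least integer $h \geq 0$ such that
\[
\m^nF_j\cap \Syz_{j+1}M = \m^{n-h}(\m^hF_j\cap \Syz_{j+1}M) \quad \text{for all } n \geq h.
\]
Is the sequence $\AR_j(M)$ bounded?
\end{enumerate}
The first two questions are due to Puthenpurakal \cite{Pu-G}, who considers them for the powers of any $\m$-primary ideal.

Over a hypersurface all three answers are positive, because $F$ is eventually periodic \cite{E80}. The following is known in general.

(1) The answer is yes for $i = 0,1,2$, in every dimension \cite{Pu-G}.

(2) The answer is yes if $d \leq 2$ and $G(A)$ is Cohen-Macaulay \cite{Pu-G}.

(3) The weaker containment $\m^nF_j\cap \Syz_{j+1}M \subseteq \m^{n-h}\Syz_{j+1}M$ holds with $h$ independent of $j$. Eisenbud and Huneke \cite{EH} proved this, over any local ring and for any ideal, for modules that are locally free of constant rank on the punctured spectrum. Aberbach, Hosry and Striuli \cite{AHS} removed the hypothesis on the module. For the related problem of the regularity of graded syzygy modules see \cite{Sa}.

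We show that all three questions have negative answers, and that the two theorems of \cite{Pu-G} quoted above are best possible. Fix an algebraically closed field $k$ of any characteristic. The rings in the next three theorems are complete local $k$-algebras with residue field $k$. A complete intersection $A$ is \emph{strict} if $G(A)$ is also a complete intersection.

\begin{theorem}\label{irr-intro}
Let $d \geq 3$. There exist a strict complete intersection $A$ of dimension $d$ and codimension three, with an isolated singularity, and an MCM $A$-module $M$ such that for $3\leq i \leq d$ the limit
\[
\lim_{j \rt \infty} \frac{e_i(\Syz_j M)}{j^i}
\]
exists and is irrational. In particular $j \mapsto e_i(\Syz_j M)$ is not quasi-polynomial of any period.
\end{theorem}
For $d = i = 3$ the limit in our example is $-480(5+\sqrt5)$. The Betti numbers of $M$ are only $O(j^2)$.

\begin{theorem}\label{depth-intro}
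Let $d\geq 3$ and let $\nu \geq d+2$ be an integer that is non-zero in $k$. There exist a complete intersection $A$ of dimension $d$, with an isolated singularity and with $G(A)$ Cohen-Macaulay, and an MCM $A$-module $M$ such that
\[
\depth G(\Syz_j M) = d-3 \quad \text{if } j \equiv 0,1,\ldots,d+3 \pmod{2\nu},
\]
and $\depth G(\Syz_jM) \geq d-2$ for all other $j \geq 0$. So the depth is not eventually constant on even integers or on odd integers.
\end{theorem}

\begin{theorem}\label{ar-intro}
Let $d \geq 2$. There exist a strict complete intersection $A$ of dimension $d$, with an isolated singularity, and an MCM $A$-module $M$ such that $\AR_j(M)\geq j/2$ and $\reg G(\Syz_j M)\geq j/2$ for all $j \gg 0$.
\end{theorem}

\emph{Method of proof:}\\
The starting point is Puthenpurakal's theory of $T$-split extensions \cite{Pu-T}; the definition is recalled in \ref{Tsplit}. These extensions form a sub-functor $T_A$ of $\Ext^1_A$, and $\Ext^1_A(M,N)/T_A(M,N)$ has finite length. Moreover $G(-)$ is exact on a $T$-split extension of $M$ by $N$ if $G(N)$ is Cohen-Macaulay. Thus multiplication by a sufficiently deep element of $\m$ hides an extension from the associated graded module, although it does not change the middle term at primes where that element is a unit.

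We need this principle for infinitely many syzygies at once, and for modules with $G(N)$ of small depth. In Theorem \ref{uniform} we obtain it for a smaller sub-functor, which again has finite colength. The required depth of the multiplier depends only on the ring. The argument also allows the equations of the ring to move, and this gives the following result.

\begin{theorem}\label{transfer-intro}
Let $A = k[[x_1,\ldots,x_d,y_1,\ldots,y_c]]/(f_1,\ldots,f_c)$ have dimension $d \geq 1$, where the $f_i$ are polynomials. Assume that $(x_1,\ldots,x_d)$ is a reduction of $\m$. Then there is a complete intersection $A'$ with an isolated singularity and with $G(A')\cong G(A)$ that has the following property. For every MCM $A$-module $M$ there is an MCM $A'$-module $M'$ with
\[
G(\Syz^{A'}_j M') \cong \bigoplus_{i=0}^d G(\Syz^A_{j+i}M)^{\oplus\binom{d}{i}} \quad \text{for all } j \geq 0.
\]
\end{theorem}

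It is therefore enough to find examples over non-reduced rings such as
\[
k[[x_1,\ldots,x_d,y_1,y_2,y_3]]/(y_1^4,y_2^4,y_3^4).
\]
There we use extensions whose classes are only \emph{linear} in the $x_i$. Such extensions are not deep enough to be hidden. We compute the resulting defect for every syzygy in terms of a coherent sheaf on a product of two projective spaces. The sheaf can be chosen freely, and we take it from an abelian surface.

\begin{remark}
Several ingredients have precedents. Invariance of associated graded objects under small perturbations goes back to Eisenbud \cite{E74} and to Srinivas and Trivedi \cite{ST}. Striuli \cite{St} showed that extensions in $I\Ext^1$ split modulo $I$. Syzygies of $M/uM$ for a regular element $u$ are studied in \cite{HP}. Building modules from mapping cones of cohomology operators is a standard device; see \cite{AI}. Abelian surfaces are used to produce irrational limits in \cite{CS} and \cite{CHST}, and irregular vanishing of graded local cohomology in \cite{CH}.
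\end{remark}

The paper is arranged as follows. Section two collects background. The sub-functor is treated in section three, and Theorem \ref{transfer-intro} is proved in section four. Section five attaches a linear resolution to a coherent sheaf, and section six computes the associated graded modules of its syzygies. Theorems \ref{irr-intro} and \ref{ar-intro} are proved in section seven and Theorem \ref{depth-intro} in section eight.

\section{Preliminaries}
Modules are finitely generated, syzygies are taken in minimal resolutions, and $\Syz_0M = M$. Associated graded modules are formed with respect to the maximal ideal. We write $P = k[x_1,\ldots,x_d]$, $\wh P = k[[x_1,\ldots,x_d]]$ and $\af = (x_1,\ldots,x_d)$. The Hilbert series of a graded module $C$ is $H_C(t)$, and $(-)^*$ denotes the $k$-dual.

\begin{s}\label{hilb}
If $M$ is a non-zero MCM module over a $d$-dimensional local ring, then $H_{G(M)}(t) = h_M(t)/(1-t)^d$ with $h_M(t)\in\ZZ[t]$. The Hilbert coefficient $e_i(M)$ is the coefficient of $(t-1)^i$ in $h_M(t)$. Suppose the ring is a $k$-algebra with residue field $k$ and that $\af$ is a reduction of its maximal ideal. Then $G(M)$ is a finite graded $P$-module. Its regularity may be computed over $P$, and $\depth G(M) = d - \pd_P G(M)$.
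\end{s}

\begin{s}\label{Tsplit}
\emph{$T$-split extensions:} For an MCM module $M$ over a Cohen-Macaulay local ring $A$ of dimension $d \geq 1$ one has, by \cite[Theorem 18]{Pu1},
\begin{align*}
e^T(M) &:= \lim_{n\rt\infty}\frac{(d-1)!}{n^{d-1}}\,\ell\big(\Tor^A_1(M,A/\m^{n+1})\big)\\
&\phantom{:}= \mu(M)e_1(A)-e_1(M)-e_1(\Syz_1M).
\end{align*}
Here $\mu(M)$ is the minimal number of generators of $M$. Following \cite{Pu-T}, an exact sequence $0\rt N\rt E\rt M\rt 0$ of MCM modules is \emph{$T$-split} if $e^T(E) = e^T(M)+e^T(N)$. The set of these extensions is $T_A(M,N)$.
\end{s}

\begin{s}\label{sheaves}
\emph{Sheaves:} Let $P_0$ be a standard graded polynomial ring in $d_0\geq 2$ variables. We use two standard facts.
\begin{enumerate}[\rm (1)]
\item If a graded $P_0$-module $D$ has sheaf $\Ec$ on $\PP^{d_0-1}$, then the module $\Hom_{P_0}(D,P_0)$ is reflexive, and so equals $\Gamma_*(\Ec^\vee) = \bigoplus_n H^0(\Ec^\vee(n))$.
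\item Every coherent sheaf $\Fc$ on $\PP^{d_0-1}\times\PP^2$ comes from a finitely generated bigraded module $D$. If $p$ is the first projection, then for $l \gg 0$ the $P_0$-module $\bigoplus_n D_{n,l}$ has sheaf $p_*\Fc(0,l)$.
\end{enumerate}
\end{s}

\begin{s}\label{abelian}
\emph{Abelian surfaces:} Let $Y$ be an abelian surface over $k$ and $H$ an ample divisor on it. The following facts are standard; see \cite{Mu}.
\begin{enumerate}[\rm (1)]
\item Effective divisors are nef. If $D^2>0$ and $D\cdot H>0$, then $D$ is ample.
\item If $D$ is ample, then $h^0(D) = D^2/2$ and $H^1(D) = H^1(-D) = 0$. Every divisor algebraically equivalent to $3D$ is very ample.
\item For $\tau\in\Pic^0(Y)$ one has $H^1(\tau)\neq 0$ if and only if $\tau = 0$. The group $\Pic^0(Y)$ has elements of every order that is non-zero in $k$.
\end{enumerate}
If $L$ is very ample, three general sections of $L$ define a finite flat morphism $\pi_L\colon Y\rt\PP^2$ with $\pi_L^*\OO(1) = \OO(L)$.
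\end{s}

\section{A sub-functor adapted to syzygies}

\begin{s}\label{setup}
Let $Q = k[[x_1,\ldots,x_d,y_1,\ldots,y_c]]$, with maximal ideal $\n$ and $d \geq 1$. Let $A$ be a quotient ring of $Q$ that is finite and free over $\wh P$. An $A$-module is MCM exactly when it is free over $\wh P$. Fix an integer $q\geq 1$ and write $\ov X = X/\af^qX$ for any $Q$-module $X$.

Let $F$ be the minimal resolution of an MCM $A$-module $M$. Its augmented complex is split exact over $\wh P$. So $\ov F$ is the minimal resolution of $\ov M$ over $\ov A$, and
\begin{equation}\label{syz-bar}
\ov{\Syz^A_jM}\cong \Syz_j^{\ov A}\ov M \quad \text{for all } j \geq 0.
\end{equation}
Likewise, a short exact sequence $s$ of MCM modules reduces to a short exact sequence $\ov s$.
\end{s}

\begin{definition}
For MCM $A$-modules $M$ and $N$ let $T^q_A(M,N)$ be the set of $s\in\Ext^1_A(M,N)$ such that $\ov s$ splits.
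\end{definition}

\begin{lemma}\label{subfunctor}
$T^q_A$ is a sub-functor of $\Ext^1_A$ on MCM modules, and it contains $\af^q\Ext^1_A$.
\end{lemma}
\begin{proof}
The map $\Ext^1_A(M,N)\rt\Ext^1_{\ov A}(\ov M,\ov N)$ sending $s$ to $\ov s$ is induced by $\Hom_A(F,N)\rt\Hom_{\ov A}(\ov F,\ov N)$. It is $A$-linear and natural in both variables. Its kernel is $T^q_A(M,N)$, and its target is killed by $\af^q$.
\end{proof}

The next lemma compares $Q$-modules, so it applies to modules over different quotients of $Q$.

\begin{lemma}\label{congruent}
Let $X$ and $X'$ be $Q$-modules that are finite and free over $\wh P$. Assume that $\n^{r+1}X = \af\n^rX$ and that $q \geq r+2$. If $\ov X\cong\ov{X'}$ as $Q$-modules, then $G(X)\cong G(X')$ as graded $G(Q)$-modules.
\end{lemma}
\begin{proof}
Lift the given isomorphism to a $\wh P$-linear map $X\rt X'$. It is onto by Nakayama's lemma and the ranks agree, so it is bijective. Use it to identify $X'$ with $X$ as a $\wh P$-module. The two $Q$-structures are then given by $\wh P$-linear operators $y_i$ and $y_i'$ with $(y_i-y_i')X\subseteq\af^qX$.

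Put $V_n = \n^nX$. We have $\af^nX\subseteq V_n\subseteq\af^{\max(n-r,0)}X$. Therefore
\begin{equation}\label{close}
(y_i-y_i')V_n\subseteq\af^{n+2}X\subseteq\af^2V_n .
\end{equation}
If $\n^nX' = V_n$, then \eqref{close} gives
\[
\n^{n+1}X' = \af V_n+\sum_i y_i'V_n = \af V_n+\sum_i y_iV_n = V_{n+1}.
\]
By induction the two filtrations coincide. Since $\af^2V_n\subseteq V_{n+2}$, the operators $y_i$ and $y_i'$ induce the same map $V_n/V_{n+1}\rt V_{n+1}/V_{n+2}$.
\end{proof}

\begin{theorem}\label{uniform}
In the situation of \ref{setup} assume that $\m^{r+1} = \af\m^r$ and $q\geq r+2$. If $0\rt N\rt E\rt M\rt 0$ belongs to $T^q_A(M,N)$, then
\[
G(\Syz_jE)\cong G(\Syz_jM)\oplus G(\Syz_jN)\quad\text{for all } j\geq 0.
\]
In particular $\af^q\Ext^1_A\subseteq T^q_A\subseteq T_A$.
\end{theorem}
\begin{proof}
We have $\ov E\cong\ov M\oplus\ov N$. By \eqref{syz-bar} the modules $\Syz_jE$ and $\Syz_j(M\oplus N)$ have isomorphic reductions, so Lemma \ref{congruent} applies to them. The cases $j = 0,1$ show that $\mu(-)$, $e_1(-)$ and $e_1(\Syz_1-)$ are additive on the sequence. Hence it is $T$-split by \ref{Tsplit}.
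\end{proof}

\section{Proof of Theorem \ref{transfer-intro}}
We first explain how a deep multiple of an extension survives a change of ring.

\begin{lemma}\label{step}
Let $A$ and $A'$ be quotients of $Q$ as in \ref{setup}, and let $u = x_l^q$ for some $l$. Assume that $A/u^2A = A'/u^2A'$ as quotients of $Q$. For every MCM $A$-module $M$ there is an MCM $A'$-module $E'$ with
\[
\ov{E'}\cong\ov M\oplus\Syz_1^{\ov A}\ov M .
\]
\end{lemma}
\begin{proof}
Let $s\colon 0\rt\Syz_1M\rt A^b\rt M\rt 0$ be the beginning of the minimal resolution. The module $M/uM$ is a module over both rings. Set
\[
E = \ker(A^b\rt M/uM),\qquad E' = \ker({A'}^b\rt M/uM),
\]
using the same generators in both cases. As $\depth M/uM = d-1$, the module $E'$ is MCM over $A'$.

Since $u$ is $M$-regular, $E$ is the pull-back of $A^b\rt M$ along $u\colon M\rt M$. So $E$ is the middle term of the extension $us$. By Lemma \ref{subfunctor} this extension lies in $T^q_A(M,\Syz_1M)$. Together with \eqref{syz-bar} this gives $\ov E\cong\ov M\oplus\Syz_1^{\ov A}\ov M$.

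Now $uA^b\subseteq E$, so $u^2A^b\subseteq uE$, and similarly for $E'$. The modules $E/u^2A^b$ and $E'/u^2{A'}^b$ are both equal to the kernel of $(A/u^2A)^b\rt M/uM$. Reducing modulo $u$ gives $E/uE\cong E'/uE'$. As $u\in\af^q$, we conclude that $\ov{E'}\cong\ov E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer-intro}]
Choose $r$ with $\m^{r+1} = \af\m^r$ and put $q = r+2$. Given polynomials $g_{il}$ of degree at most one in the $x$'s and $y$'s, define for $0\leq m\leq d$
\[
f_i^{(m)} = f_i+\sum_{l=1}^m x_l^{2q}g_{il},\qquad A^{(m)} = Q/(f_1^{(m)},\ldots,f_c^{(m)}).
\]
The ideal $(f^{(m)})+\af Q = (f)+\af Q$ is $\n$-primary. So $A^{(m)}$ is a complete intersection of dimension $d$, finite and free over $\wh P$. All these rings have the same reduction $\ov A$. Put $A' = A^{(d)}$. Lemma \ref{congruent} shows that $G(A')\cong G(A)$ as cyclic $G(Q)$-modules, so they are the same quotient ring of $G(Q)$.

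We claim that $A'$ has an isolated singularity if the $g_{il}$ are general. Let $\Gamma$ be the affine space of all choices of $(g_{il})$. Consider a point of $\mathbb{A}^{d+c}$ at which some $x_l$ is non-zero. The values and differentials of the $f_i^{(d)}$ at this point define a surjective affine map from $\Gamma$ to $k^c\times k^{c\times(d+c)}$. The condition that the values vanish and the Jacobian matrix has rank less than $c$ has codimension $c+d+1$. The point varies in a space of dimension $d+c$. Hence for a general element of $\Gamma$ the scheme $V(f^{(d)})$ is smooth away from $V(\af)$. The origin is an isolated point of $V(f^{(d)})\cap V(\af)$. By excellence the claim follows for the completion $A'$.

Let $M$ be an MCM $A$-module. The rings $A^{(m-1)}$ and $A^{(m)}$ agree modulo $x_m^{2q}$. Applying Lemma \ref{step} successively for $m = 1,\ldots,d$, we obtain an MCM $A'$-module $M'$ with
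\[
\ov{M'}\cong\bigoplus_{i=0}^d(\Syz_i^{\ov A}\ov M)^{\oplus\binom di}.
\]
By \eqref{syz-bar} for $A$ and for $A'$, the modules $\bigoplus_i(\Syz^A_{j+i}M)^{\oplus\binom di}$ and $\Syz_j^{A'}M'$ have isomorphic reductions for every $j$. The first is an $A$-module, so it satisfies the hypothesis on $X$ in Lemma \ref{congruent}. That lemma finishes the proof.
\end{proof}

\section{A linear resolution attached to a sheaf}

\begin{s}
Let $B = k[z_1,z_2,z_3]/(z_1^2,z_2^2,z_3^2)$, with maximal ideal $\zf$ and socle element $\sigma = z_1z_2z_3$. Let $R = P\otimes_kB$, with the standard grading. Let $S = k[\chi_1,\chi_2,\chi_3]$, graded by $\deg\chi_i = 2$.

Let $W$ be the vector space with basis $\xi^\alpha$, $\alpha\in\mathbb{N}^3$, graded by $\deg\xi^\alpha = |\alpha|$. Writing $\mathbf 1_i$ for the unit vectors, define
\[
\chi_i\xi^\alpha = \xi^{\alpha+2\cdot\mathbf 1_i},\qquad \delta_i\xi^\alpha = (-1)^{\alpha_1+\cdots+\alpha_{i-1}}\xi^{\alpha+\mathbf 1_i}.
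\]
Then $W$ is a free $S$-module with basis $\xi^\alpha$, $\alpha\in\{0,1\}^3$. The operators $\delta_i$ are $S$-linear, and $\delta_i\delta_l = -\delta_l\delta_i$ for $i \neq l$.

For a graded free $S$-module $V$ of finite rank define a complex $X(V)$ of free $B$-modules by
\[
X(V)_j = B\otimes_k(V\otimes_SW)_j^*,\qquad \partial = \sum_i z_i\otimes(1\otimes\delta_i)^*.
\]
This is a contravariant functor of $V$. The complex $X(S)$ is the tensor product of the periodic resolutions of $k$ over the rings $k[z_i]/(z_i^2)$. It is therefore the minimal resolution of $k$ over $B$. In general $X(V)$ is a sum of shifts of $X(S)$. So it is exact in high degrees and its ranks are $O(j^2)$.
\end{s}

\begin{s}\label{Eb}
Taking the $k$-dual of $X(S)$ and sorting by the degree in $B$ gives an exact sequence of $S$-modules
\[
0\rt W\otimes B_3^*\rt W\otimes B_2^*\rt W\otimes B_1^*\rt W\rt k\rt 0 .
\]
For $b = 1,2,3$ let $E_b$ be the cokernel of $W\otimes B_{b+1}^*\rt W\otimes B_b^*$, with the grading of the target coming from $W$. In particular $E_3 = W$. In $B$-degrees greater than $b$ the complex $\zf^bX(V)$ has the same homology as $X(V)$, namely zero. Hence, naturally in $V$,
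\begin{equation}\label{homology}
H_j(\zf^bX(V)) = (V\otimes_SE_b)_j^*,\quad\text{concentrated in $B$-degree } b.
\end{equation}

For $\epsilon\in\{0,1\}$ let $\Vc_{b,\epsilon}$ be the sheaf on $\PP^2$ defined by $\bigoplus_l(E_b)_{2l+\epsilon}$. The even and odd parts of $W$ each have rank four. The sequence above therefore shows that the $\Vc_{b,\epsilon}$ are vector bundles, of ranks $4,8,4$ for $b = 1,2,3$.
\end{s}

\begin{s}\label{cone}
Let $V_0$ and $V_1$ be graded free $S$-modules generated in even degrees. Let $\varphi_1,\ldots,\varphi_d\colon V_1\rt V_0$ be $S$-linear of degree zero, and put
\[
\varphi = \sum_i x_i\varphi_i\colon P\otimes V_1\rt P\otimes V_0,\qquad D = \coker\varphi .
\]
We place $V_0$ in $P$-degree zero. The map $\varphi$ induces a chain map $\Phi = \sum_i x_iX(\varphi_i)$ from $P\otimes X(V_0)$ to $P\otimes X(V_1)$. Define a complex $F$ of free $R$-modules by
\[
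F_j = P\otimes\big(X(V_0)_j\oplus X(V_1)_{j+1}\big),\qquad\partial(u,v) = (\partial u,\Phi u-\partial v).
\]
All entries of its differentials are linear forms, and it is exact in high degrees. Grade $F_j$ so that it is generated in degree zero, and set $C_j = \coker(F_{j+1}\rt F_j)$.

For $j\gg0$ the truncation $F_{\geq j}$ is the minimal resolution of $C_j$. Also $C_j$ is an extension of two modules of the form $P\otimes(\text{a $B$-module})$, namely the corresponding cokernels in $P\otimes X(V_0)$ and $P\otimes X(V_1)$. So $C_j$ is free over $P$. Finally define graded $P$-modules
\[
K_{b,j} = \Hom_P\big((D\otimes_SE_b)_j,\,P\big),
\]
where the subscript $j$ refers to the $S$-grading.
\end{s}

\begin{lemma}\label{layers}
Let $j\gg0$.
\begin{enumerate}[\rm (1)]
\item The series $(1-t)^dH_{C_j}(t)$ and, for $b = 1,2,3$, the series
\[
(1-t)^d\big(H_{\zf^bC_j}(t)+t^bH_{K_{b,j}}(t)\big)
\]
are polynomials of degree at most three whose coefficients are $O(j^2)$.
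\item There is an exact sequence $0\rt K_{3,j}(-3)\rt U_j\rt\sigma C_j\rt0$, where $U_j$ is a free $P$-module generated in degree three.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $C_j$ is $P$-free and $C_j/\af C_j$ is a quotient of $B^{\operatorname{rank}F_j}$. This gives the assertion about $H_{C_j}$.

By exactness of $F$ we have $\zf^bC_j\cong\zf^bF_j/Z$, where
\[
Z = \{(u,v)\in\zf^bF_j : \partial u = 0,\ \Phi u = \partial v\}.
\]
Projection to $u$, followed by passage to the homology class of $u$, gives a filtration of $Z$ with three factors:
\begin{enumerate}[\rm (a)]
\item $P\otimes(\text{cycles in }\zf^bX(V_1)_{j+1})$;
\item $P\otimes(\text{boundaries in }\zf^bX(V_0)_j)$;
\item the kernel of the map $P\otimes H_j(\zf^bX(V_0))\rt P\otimes H_j(\zf^bX(V_1))$ induced by $\Phi$.
\end{enumerate}
The modules (a), (b) and $\zf^bF_j$ are $P$-free of rank $O(j^2)$, with generators in degrees at most three. By \eqref{homology} the map in (c) is the $P$-dual of $(\varphi\otimes_SE_b)_j$. Its kernel is thus $K_{b,j}(-b)$. This proves (1).

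For $b = 3$ the differentials of $\sigma X(V_0)$ and $\sigma X(V_1)$ vanish. Then $Z$ is the direct sum of (a) and (c), and (2) holds with $U_j = P\otimes\sigma X(V_0)_j$.
\end{proof}

\begin{proposition}\label{realize}
Let $2\leq d_0\leq d$ and $P_0 = k[x_1,\ldots,x_{d_0}]$. Let $\Fc$ be a coherent sheaf on $\PP^{d_0-1}\times\PP^2$, with projections $p$ and $p'$. There exist an integer $w\geq0$ and a map $\varphi$ as in \ref{cone} with the following property. For $j = 2l+\epsilon\gg0$, with $\epsilon \in \{0,1\}$, the sheaf
\[
\Ec_{b,j} = p_*\big(\Fc(w,l)\otimes {p'}^*\Vc_{b,\epsilon}\big)
\]
is globally generated, and $K_{b,j}\cong P\otimes_{P_0}\Gamma_*(\Ec_{b,j}^\vee)$.
\end{proposition}
\begin{proof}
Represent $\Fc$ by a bigraded $P_0\otimes S$-module $N = U/U'$, where $U$ is free of finite rank and lives in even $S$-degrees. In the rest of this paragraph degrees refer to $P_0$. Choose $w \geq 0$ such that $U$ and $U'$ are generated in degrees at most $w$, and put $V_0 = U_w$. This is a free $S$-module. Powers of the irrelevant ideal of $P_0$ have linear presentations, so the kernel of $P_0\otimes V_0\rt U_{\geq w}(w)$ is generated in degree one. Also $U'_{\geq w}$ is generated in degree $w$. Hence the kernel $J$ of the surjection $P_0\otimes V_0\rt N_{\geq w}(w)$ is generated in degrees zero and one.

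Let $V_1$ be a graded free $S$-module mapping onto $J_1\subseteq(P_0)_1\otimes V_0$. This defines $\varphi_0\colon P_0\otimes V_1\rt P_0\otimes V_0$ with image $J_{\geq1}$. So $D_0 = \coker\varphi_0$ has sheaf $\Fc(w,0)$. Let $\varphi = P\otimes_{P_0}\varphi_0$.

The $P_0$-module $(D_0\otimes_SE_b)_j$ is generated in degree zero. By \ref{sheaves}(2) its sheaf is $\Ec_{b,j}$ for $j\gg0$. Now apply \ref{sheaves}(1) and the flatness of $P$ over $P_0$.
\end{proof}

\section{Two associated graded modules}
The modules $C_j$ are generated in degree zero, so over $R$ they equal their associated graded modules. To make the modules $K_{b,j}$ visible we pass to finite free extensions of $R$.

\begin{s}\label{rings}
Let $A_1$ and $A_2$ be the completions at the origin of
\[
R[y_1,y_2,y_3]/(y_1^2-z_1,\,y_2^2-z_2,\,y_3^2-z_3)\quad\text{and}\quad R[y]/(y^4-\sigma).
\]
Thus
\begin{align*}
A_1 &= k[[x_1,\ldots,x_d,y_1,y_2,y_3]]/(y_1^4,y_2^4,y_3^4),\\
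A_2 &= k[[x_1,\ldots,x_d,z_1,z_2,z_3,y]]/(z_1^2,z_2^2,z_3^2,y^4-z_1z_2z_3).
\end{align*}
In both rings the variables other than the $x_i$ are nilpotent. So $\af$ is a reduction of the maximal ideal, and Theorem \ref{transfer-intro} applies.

Both rings are flat over $R$. If $A$ is either of them and $j_0\gg0$, then $C_{j_0}\otimes_RA$ is an MCM $A$-module. Its $j$-th syzygy is $C_{j_0+j}\otimes_RA$.
\end{s}

\begin{lemma}\label{graded}
Let $C$ be a graded $R$-module generated in degree zero. There are isomorphisms of graded $P$-modules
\begin{align}
G(C\otimes_RA_1)&\cong\bigoplus_{\eta\in\{0,1\}^3}\ \bigoplus_{b=0}^3\,(\zf^bC/\zf^{b+1}C)(-b-|\eta|),\label{G1}\\
G(C\otimes_RA_2)&\cong\bigoplus_{e=0}^3\big((C/\sigma C)(-e)\oplus(\sigma C)(-e-1)\big).\label{G2}
\end{align}
\end{lemma}
\begin{proof}
Completion does not affect associated graded modules, so we may work before completing.

In the first case the extended module is $\bigoplus_\eta y^\eta C$. Its $n$-th filtration step is $\bigoplus_\eta y^\eta C^{n-|\eta|}$, where $C^n$ is spanned by the subspaces $x^\beta z^\gamma C_0$ with $|\beta|+2|\gamma|\geq n$. Such a subspace lies in degree $m = |\beta|+|\gamma|$, and the inequality says that $|\gamma|\geq n-m$. So $(C^n)_m = (\zf^{n-m}C)_m$, where $\zf^b = B$ for $b\leq0$. It follows that
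\[
C^n/C^{n+1} = \bigoplus_{b=0}^3(\zf^bC/\zf^{b+1}C)_{n-b}.
\]

In the second case the extended module is $\bigoplus_{e=0}^3y^eC$. As $y^4 = \sigma$ and $y^8 = 0$, its $n$-th filtration step is $\bigoplus_e y^eC^{n-e}$, where now $C^n = C_{\geq n}+(\sigma C)_{\geq n-1}$. Thus
\[
C^n/C^{n+1} = (C/\sigma C)_n\oplus(\sigma C)_{n-1}.
\]
In both cases the decomposition is compatible with multiplication by the $x_i$.
\end{proof}

Taking $C = R$ in \eqref{G2} shows that $G(A_2)$ is free over $P$, hence Cohen-Macaulay. The ring $A_1$ is a strict complete intersection.

\begin{corollary}\label{hpoly}
For $j\gg0$ the module $M_j = C_j\otimes_RA_1$ satisfies
\[
h_{M_j}(t) = \beta_j(t)+(1+t)^3(1-t)\sum_{b=1}^3t^{2b-1}(1-t)^dH_{K_{b,j}}(t),
\]
where $\beta_j(t)$ is a polynomial of bounded degree with coefficients $O(j^2)$.
\end{corollary}
\begin{proof}
By \eqref{G1} we have
\[
H_{G(M_j)}(t) = (1+t)^3\Big(H_{C_j}(t)-(1-t)\sum_{b=1}^3t^{b-1}H_{\zf^bC_j}(t)\Big).
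\]
Multiply by $(1-t)^d$ and use Lemma \ref{layers}(1).
\end{proof}

\section{Hilbert coefficients and Artin-Rees numbers}
In this section $d\geq2$ and $d_0 = 2$.

\begin{s}\label{surface}
Let $Y$ be the product of an elliptic curve with itself. Let $D_1,D_2$ be fibres of the two projections and let $\Delta$ be the diagonal. These three curves have self-intersection zero, and any two of them have intersection number one. The divisors
\[
H = 3(D_1+D_2),\qquad L = 3(D_1+2D_2+\Delta)
\]
are very ample, with $H^2 = 18$, $H\cdot L = 45$ and $L^2 = 90$. Put
\[
g(v) = \tfrac12(L-vH)^2 = 9(v^2-5v+5).
\]
The roots of $g$ are $\lambda = (5-\sqrt5)/2$ and $\lambda' = (5+\sqrt5)/2$. For integers $l>0$ and $n\geq0$ we have
\begin{equation}\label{theta}
\theta(l,n) := h^0(Y,lL-nH) = \begin{cases} l^2g(n/l)&\text{if } n<\lambda l,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $n<\lambda l$ the divisor has positive square and positive intersection with $H$, so it is ample. Otherwise its square or its intersection with $H$ is negative, so it is not nef. Now use \ref{abelian}.

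For $i\geq3$ set
\[
I_i = \int_0^\lambda v^{i-3}g(v)\,dv .
\]
This number is irrational. To see this, note that its Galois conjugate in $\mathbb{Q}(\sqrt5)$ is the same integral taken from $0$ to $\lambda'$. The two differ because the integrand is negative between $\lambda$ and $\lambda'$. A direct calculation gives $I_3 = \frac{15}4(5+\sqrt5)$.

Choose a general pencil in $|H|$. Let $\kappa\colon Z\rt Y$ be the blow-up of its base points, with exceptional divisor $\Sigma$. The pencil defines a morphism $\psi\colon Z\rt\PP^1$ with $\psi^*\OO(1) = \OO(\kappa^*H-\Sigma)$. Let $\Fc$ be the direct image of $\OO_Z$ under
\[
(\psi,\pi_L\kappa)\colon Z\rt\PP^1\times\PP^2 .
\]
We apply Proposition \ref{realize} to this sheaf.
\end{s}

\begin{lemma}\label{moments}
Fix $b$ and $\epsilon$, and let $\rho$ be the rank of $\Vc_{b,\epsilon}$. For $j = 2l+\epsilon\gg0$ we have $K_{b,j}\cong\bigoplus_mP(-a_m)$, where the integers $a_m = a_m(b,j)$ have the following properties.
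\begin{enumerate}[\rm (1)]
\item They are non-negative, there are $O(l)$ of them, and $\max a_m = \lambda l+O(1)$.
\item For fixed integers $i\geq3$ and $e\geq0$,
\[
\sum_m\binom{a_m+e}{i-1} = \frac{\rho I_i}{(i-3)!}\,l^i+O(l^{i-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Vc = \Vc_{b,\epsilon}$. By the projection formula,
\[
\Ec_{b,j} = \psi_*\big(\kappa^*\pi_L^*\Vc(l)\big)\otimes\OO(w).
\]
This sheaf on $\PP^1$ is torsion-free and globally generated. So it is $\bigoplus_m\OO(a_m)$ with $a_m\geq0$, and $K_{b,j}\cong\bigoplus_mP(-a_m)$. Its rank is $O(l)$, since the generic fibre of $\psi$ is a curve. Put
\[
u(n) = h^0(\Ec_{b,j}(-n)) = \sum_m\max(a_m-n+1,0).
\]
For $n\geq w$ we have $\kappa_*\OO((n-w)\Sigma) = \OO_Y$. Therefore
\[
u(n) = h^0\big(Y,\ \pi_L^*\Vc\otimes\OO(lL-(n-w)H)\big)\quad\text{for } n\geq w.
\]
Choose $l_0$ such that $\Vc(l_0)$ and $\Vc^\vee(l_0)$ are globally generated. General sections give maps $\OO(-l_0)^\rho\rt\Vc\rt\OO(l_0)^\rho$ that are generically isomorphisms. Their pull-backs to $Y$ are injective. Hence
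\[
\rho\,\theta(l-l_0,n-w)\leq u(n)\leq\rho\,\theta(l+l_0,n-w)\quad\text{for } n\geq w.
\]
The largest $a_m$ is the largest $n$ with $u(n)>0$, so (1) follows from \eqref{theta}.

Since $g(\lambda) = 0$, changing $l$ and $n$ by bounded amounts changes $\theta(l,n)$ by $O(l)$. For $0\leq n<w$ we have $u(n) = u(w)+O(l)$ by (1). Thus $u(n) = \rho\,\theta(l,n)+O(l)$ uniformly for $n\geq0$, and both $u(n)$ and $\theta(l,n)$ vanish for $n>\lambda l+O(1)$. The identity
\[
\sum_{n=0}^a\binom n{i-3}(a-n+1) = \binom{a+2}{i-1}
\]
and comparison with a Riemann sum now give
\[
\sum_m\binom{a_m+2}{i-1} = \sum_{n\geq0}\binom n{i-3}u(n) = \frac{\rho I_i}{(i-3)!}\,l^i+O(l^{i-1}).
\]
By (1), replacing $a_m+2$ by $a_m+e$ changes the left side by $O(l^{i-1})$.
\end{proof}

\begin{s}\label{example}
Let $M_j = C_j\otimes_RA_1$ and fix $j_0\gg0$. Apply Theorem \ref{transfer-intro} to the ring $A_1$ and the module $M_{j_0}$, and call the resulting ring and module $A$ and $M$. Then $A$ has an isolated singularity, and $G(A)\cong P[y_1,y_2,y_3]/(y_1^4,y_2^4,y_3^4)$. So $A$ is a strict complete intersection of codimension three. We have
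\begin{equation}\label{sum}
G(\Syz_jM)\cong\bigoplus_{n=0}^dG(M_{j_0+j+n})^{\oplus\binom dn}.
\end{equation}
Looking at degree zero, we see that the Betti numbers of $M$ are $O(j^2)$.
\end{s}

As $I_i$ is irrational, the next result contains Theorem \ref{irr-intro}. Note that an integer-valued quasi-polynomial has rational coefficients.

\begin{theorem}\label{irr}
Let $A$ and $M$ be as in \ref{example}. For $3\leq i\leq d$,
\[
e_i(\Syz_jM) = -\frac{2^{d+7-i}I_i}{(i-3)!}\,j^i+O(j^{i-1}).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{moments} we have $(1-t)^dH_{K_{b,j}}(t) = \sum_mt^{a_m(b,j)}$. The coefficient of $(t-1)^i$ in $(1-t)t^a$ is $-\binom a{i-1}$. So Corollary \ref{hpoly} gives
\[
e_i(M_j) = O(j^2)-\sum_{e=0}^3\binom3e\sum_{b=1}^3\sum_m\binom{a_m(b,j)+2b-1+e}{i-1}.
\]
For either parity of $j$ the ranks of the three bundles $\Vc_{b,\epsilon}$ add up to $16$, by \ref{Eb}. Lemma \ref{moments}(2) now yields
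\[
e_i(M_j) = -\frac{8\cdot16\cdot I_i}{(i-3)!}\Big(\frac j2\Big)^i+O(j^{i-1}).
\]
The direct sum in \eqref{sum} has $2^d$ terms, and the formula follows.
\end{proof}

The function whose leading term defines $e^T$ inherits this behaviour.

\begin{corollary}
Let $A$ and $M$ be as in \ref{example}, with $d\geq3$. There is no quasi-polynomial in $(j,n)$ that agrees with $\ell(\Tor^A_j(M,A/\m^{n+1}))$ for all $j,n\gg0$.
\end{corollary}
\begin{proof}
Tensor the sequence $0\rt\Syz_{j+1}M\rt A^{\mu_j}\rt\Syz_jM\rt0$ with $A/\m^{n+1}$. For fixed $j$ and $n\gg0$ the length of $\Tor_{j+1}^A(M,A/\m^{n+1})$ is a polynomial in $n$. In the basis $\binom{n+i}{i}$, its coefficient at $\binom{n+d-3}{d-3}$ is
\[
\mu_je_3(A)-e_3(\Syz_jM)-e_3(\Syz_{j+1}M).
\]
By Theorem \ref{irr} this is asymptotic to an irrational multiple of $j^3$. So it is not quasi-polynomial in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ar-intro}]
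Take $A$ and $M$ as in \ref{example}. Let $t_j$ be the largest degree occurring in $\Tor_1^P(G(\Syz_jM),k)$. By \eqref{sum} and \eqref{G1}, the module $(\sigma C_{j_0+j})(-3)$ is a direct summand of $G(\Syz_jM)$ over $P$. By Lemma \ref{layers}(2), every minimal generator of $K_{3,j_0+j}$ of positive degree is a minimal relation of $\sigma C_{j_0+j}$. Lemma \ref{moments}(1) therefore gives
\[
t_j\geq\lambda j/2-O(1).
\]

Clearly $\reg G(\Syz_jM)\geq t_j-1$. Next, let $A^{\mu_j}\rt\Syz_jM$ be a minimal cover. The kernel of $G(A)^{\mu_j}\rt G(\Syz_jM)$ is the module of initial forms of $\Syz_{j+1}M$. It is generated over $G(A)$ in degrees at most $\AR_j(M)$. As $G(A)$ is $P$-free with a basis in degrees at most nine, we get $t_j\leq\AR_j(M)+9$. Since $\lambda>1$, both assertions follow.
\end{proof}

\section{Depth of associated graded modules}
We now use the ring $A_2$, with $d\geq3$ and $d_0 = 3$.

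\begin{s}
Keep $Y$ and $H$ from \ref{surface}. Choose $\tau\in\Pic^0(Y)$ of order $\nu$, and in this section put $L = H+\tau$. It is very ample by \ref{abelian}. Let $\Fc$ be the direct image of $\OO_Y$ under $(\pi_H,\pi_L)\colon Y\rt\PP^2\times\PP^2$. We apply Proposition \ref{realize} to this sheaf.
\end{s}

\begin{lemma}\label{free}
Let $j\gg0$. If $j\equiv0,1,2,3\pmod{2\nu}$, then $\pd_PK_{3,j} = 1$. Otherwise $K_{3,j}$ is free.
\end{lemma}
\begin{proof}
We have $E_3 = W = \bigoplus_{\alpha\in\{0,1\}^3}S(-|\alpha|)$. So $\Ec_{3,j}$ is the direct sum of the vector bundles
\[
\mathcal{B}_l = (\pi_H)_*\OO(wH+lL),\qquad l = (j-|\alpha|)/2,
\]
taken over those $\alpha \in \{0,1\}^3$ with $|\alpha|\equiv j\pmod2$.

The module $\Gamma_*(\mathcal{B}_l^\vee)$ is reflexive over $k[x_1,x_2,x_3]$, so its projective dimension is at most one. It is free if and only if $H^1(\mathcal{B}_l^\vee(n)) = 0$ for all $n$. By Serre duality on $\PP^2$ and finiteness of $\pi_H$, this holds if and only if $H^1(Y,nH+l\tau) = 0$ for all $n\in\ZZ$. By \ref{abelian} the last group vanishes for $n\neq0$, and for $n = 0$ it is non-zero exactly when $\nu$ divides $l$.

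Thus $K_{3,j}$ is not free exactly when $2\nu$ divides $j-|\alpha|$ for some $\alpha \in \{0,1\}^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth-intro}]
Let $N_j = C_j\otimes_RA_2$ for $j\gg0$. Lemma \ref{layers}(2) gives an exact sequence
\[
0\rt K_{3,j}(-3)\rt U_j\rt C_j\rt C_j/\sigma C_j\rt0
\]
in which $U_j$ and $C_j$ are free over $P$. If $K_{3,j}$ is free, then $\sigma C_j$ and $C_j/\sigma C_j$ have projective dimension at most two. If $\pd_PK_{3,j} = 1$, their projective dimensions are two and three respectively. By \eqref{G2}, Lemma \ref{free} and \ref{hilb} we get $\depth G(N_j) = d-3$ for $j\equiv0,1,2,3\pmod{2\nu}$, and $\depth G(N_j)\geq d-2$ otherwise.

Choose $j_0\gg0$ with $j_0\equiv-d\pmod{2\nu}$. Apply Theorem \ref{transfer-intro} to $A_2$ and $N_{j_0}$. We obtain a complete intersection $A$ with an isolated singularity, such that $G(A)\cong G(A_2)$ is Cohen-Macaulay, and an MCM $A$-module $M$ with
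\[
\depth G(\Syz_jM) = \min_{0\leq i\leq d}\depth G(N_{j_0+j+i}).
\]
This minimum is $d-3$ when $j\equiv0,1,\ldots,d+3\pmod{2\nu}$ and is at least $d-2$ otherwise. As $2\nu\geq d+6$, the residues $d+4$ and $d+5$ are of the second kind, while $0$ and $1$ are of the first kind. Each kind therefore contains both parities.
\end{proof}

\begin{remark}
The ring in Theorem \ref{depth-intro} satisfies the hypothesis of \cite{Pu-G} that $G(A)$ be Cohen-Macaulay. Unlike the rings in Theorems \ref{irr-intro} and \ref{ar-intro}, it is not a strict complete intersection. We do not decide Question (2) within that smaller class.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHS}
I.~M.~Aberbach, A.~Hosry and J.~Striuli,
\emph{Uniform Artin-Rees bounds for syzygies},
Adv. Math. \textbf{285} (2015), 478--496.

\bibitem{AI}
L.~L.~Avramov and S.~B.~Iyengar,
\emph{Constructing modules with prescribed cohomological support},
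Illinois J. Math. \textbf{51} (2007), 1--20.

\bibitem{CHST}
S.~D.~Cutkosky, H.~T.~H\`a, H.~Srinivasan and E.~Theodorescu,
\emph{Asymptotic behavior of the length of local cohomology},
Canad. J. Math. \textbf{57} (2005), 1178--1192.

\bibitem{CH}
S.~D.~Cutkosky and J.~Herzog,
\emph{Failure of tameness for local cohomology},
J. Pure Appl. Algebra \textbf{211} (2007), 428--432.

\bibitem{CS}
S.~D.~Cutkosky and V.~Srinivas,
\emph{On a problem of Zariski on dimensions of linear systems},
Ann. of Math. (2) \textbf{137} (1993), 531--559.

\bibitem{E74}
D.~Eisenbud,
\emph{Adic approximations of complexes, and multilinearity},
Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem{E80}
D.~Eisenbud,
\emph{Homological algebra on a complete intersection, with an application to group representations},
Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{EH}
D.~Eisenbud and C.~Huneke,
\emph{A finiteness property of infinite resolutions},
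J. Pure Appl. Algebra \textbf{201} (2005), 284--294.

\bibitem{Gu}
T.~H.~Gulliksen,
\emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity},
Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{HP}
J.~Herzog and D.~Popescu,
\emph{Thom-Sebastiani problems for maximal Cohen-Macaulay modules},
Math. Ann. \textbf{309} (1997), 677--700.

\bibitem{Mu}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem{Pu1}
T.~J.~Puthenpurakal,
\emph{Hilbert coefficients of a Cohen-Macaulay module},
J. Algebra \textbf{264} (2003), 82--97.

\bibitem{Pu-G}
T.~J.~Puthenpurakal,
\emph{Growth of Hilbert coefficients of syzygy modules},
J. Algebra \textbf{482} (2017), 131--158.

\bibitem{Pu-T}
T.~J.~Puthenpurakal,
\emph{A sub-functor for Ext and Cohen-Macaulay associated graded modules with bounded multiplicity},
Trans. Amer. Math. Soc. \textbf{373} (2020).

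\bibitem{Sa}
S.~Sahoo,
\emph{Regularity and $v$-number of syzygies of graded maximal Cohen-Macaulay modules},
preprint, arXiv:2610.29855.

\bibitem{ST}
V.~Srinivas and V.~Trivedi,
\emph{The invariance of Hilbert functions of quotients under small perturbations},
J. Algebra \textbf{186} (1996), 1--19.

\bibitem{St}
J.~Striuli,
\emph{On extensions of modules},
J. Algebra \textbf{285} (2005), 383--398.

\end{thebibliography}

\end{document}
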